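\documentclass{amsart}
\usepackage{amssymb,enumitem,tikz-cd,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{facts}[equation]{Facts}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\IR}{\mathbb R}
\newcommand{\IF}{\mathbb F}
\newcommand{\fn}{\mathfrak n}
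\newcommand{\EF}{E\mathcal F(N)}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\sma}{\wedge}
\newcommand{\piiso}{$\underline\pi_*$-isomorphism}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\incl}{incl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\colim}{colim}

\title[The Adams isomorphism for Lie groups]{The Adams isomorphism for Lie groups\\ and arbitrary orthogonal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group, not necessarily compact, and let $N$ be a compact normal subgroup. For every orthogonal $G$-spectrum $X$ we write down a map of orthogonal $G/N$-spectra from the homotopy $N$-orbits of $X$, twisted by the adjoint representation, to the derived $N$-fixed points of $X$. It is strictly natural and strictly symmetric monoidal, and it is a stable equivalence whenever $X$ is $N$-free. No point-set condition is imposed on $X$. Reich and Varisco had obtained a natural equivalence for finite groups and for spectra whose structure maps are closed embeddings. The same formula gives an Adams isomorphism in global homotopy theory for Lie groups, extending a theorem of Cnossen, Lenz, and Linskens for finite groups. We also show that the Adams isomorphism fails for every noncompact closed normal subgroup.
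\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite group acting on a pointed complex, freely away from the base point, fixes nothing else. Adams~\cite{Adams} discovered that this changes after equivariant stabilization: the derived fixed points of the suspension spectrum are equivalent to its orbits. Lewis, May, and Steinberger~\cite[Theorem~II.7.1]{LMS} extended this \emph{Adams isomorphism} to $N$-free spectra, where $N$ is a closed normal subgroup of a compact Lie group~$G$. The orbits must then be twisted by the one-point compactification $S^\fn$ of the Lie algebra of~$N$, and the result is an isomorphism in the homotopy category.

To apply the Adams isomorphism to diagrams of spectra one wants a map that is natural on the nose. Reich and Varisco~\cite[Main Theorem~1.7]{RV} constructed such a map of orthogonal spectra. Their theorem has two restrictions: the group is finite, and the spectrum is \emph{good}, meaning that its structure maps are closed embeddings. In this paper we remove both, and we make the map strictly multiplicative.

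We allow $G$ to be any Lie group, for example an infinite discrete group, and we work in the proper equivariant stable homotopy theory of~\cite{DHLPS}. Thus an orthogonal $G$-spectrum is an orthogonal spectrum with a continuous $G$-action, and \piiso s and $G$-$\Omega$-spectra are defined by restriction to all compact subgroups. For compact $G$ this is the genuine theory of~\cite{MM}.

Our first tool is a replacement functor that works for all spectra. A noncompact group may have too few finite dimensional representations, so we use \emph{Hilbert $G$-representations}, that is, real Hilbert spaces with a continuous action by linear isometries. We call such an $\CH$ a \emph{Hilbert $G$-universe} if $\CH\cong\ell^2\otimes\CH$. It is \emph{complete} if it contains every finite dimensional representation of every compact subgroup; an example is $\ell^2\otimes L^2(G)$. Given a compact normal subgroup $N$, it is \emph{$N$-complete} if, for every compact subgroup $K\supseteq N$, it contains every finite dimensional $K$-representation $V$ with $V^N=0$.

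\begin{theorem}\label{thm:R}
For every real Hilbert space $\CH$ and every orthogonal spectrum $X$ there are an orthogonal spectrum $R^\CH X$ and a map $r\colon X\to R^\CH X$ with the following properties.
\begin{enumerate}
\item\label{i:R-fun} The construction is functorial for linear isometries and maps of spectra, and takes continuous group actions to continuous group actions. It is lax symmetric monoidal, with products $R^\CH X\sma R^{\CH'}X'\to R^{\CH\oplus\CH'}(X\sma X')$, and $r$ is a monoidal natural transformation.
\end{enumerate}
Now let $G$ be a Lie group, $\CH$ a Hilbert $G$-universe, and $X$ any orthogonal $G$-spectrum.
\begin{enumerate}[resume]
\item\label{i:R-repl} The map $r$ is a \piiso.
\item\label{i:R-Omega} If $\CH$ is complete, then $R^\CH X$ is a $G$-$\Omega$-spectrum.
\item\label{i:R-fix} If $\CH$ is $N$-complete, then for every compact subgroup $K\supseteq N$ the canonical map $\iota\colon\pi_*^{K/N}\bigl((R^\CH X)^N\bigr)\to\pi_*^K(R^\CH X)$ is an isomorphism.
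\end{enumerate}
\end{theorem}

Hence $(R^\CH X)^N$ is a model for the derived fixed points as soon as $\CH$ is $N$-complete. Let $\EF$ be the universal $G$-CW-complex for the family of compact subgroups that meet $N$ trivially. We call $X$ \emph{$N$-free} if $\EF_+\sma X\to X$ is a \piiso. In Section~\ref{sec:construction} we define an explicit $G$-space $E_N(\CH)$ that can stand in for $\EF$, and we write
\[
O_N^\CH X=E_N(\CH)_+\sma_N(S^\fn\sma X)
\]
for the resulting twisted homotopy orbits.

\begin{main}\label{thm:main}
Let $G$ be a Lie group, $N$ a compact normal subgroup, and $\CH$ a Hilbert $G$-representation. For every orthogonal $G$-spectrum $X$ there is a map of orthogonal $G/N$-spectra
\[
A\colon O_N^\CH X\longrightarrow(R^\CH X)^N
\]
with the following properties.
\begin{enumerate}
\item\label{i:natural} It is natural in $X$ and $\CH$. It commutes with restriction along every continuous homomorphism $G'\to G$ that maps a compact normal subgroup $N'$ isomorphically onto~$N$.
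\item\label{i:monoidal} It is symmetric monoidal: source and target have associative, commutative, and unital external products, and for any $(G',N',\CH',X')$ the square
\[
\begin{tikzcd}
O_N^\CH X\sma O_{N'}^{\CH'}X'\arrow{r}{A\sma A}\arrow{d}&(R^\CH X)^N\sma(R^{\CH'}X')^{N'}\arrow{d}\\
O_{N\times N'}^{\CH\oplus\CH'}(X\sma X')\arrow{r}{A}&\bigl(R^{\CH\oplus\CH'}(X\sma X')\bigr)^{N\times N'}
\end{tikzcd}
\]
commutes strictly. For $N=1$ and $\CH=0$ the map $A$ is the identity of $X$.
\end{enumerate}
Now let $\CH$ be an $N$-complete Hilbert $G$-universe.
\begin{enumerate}[resume]
\item\label{i:source} There is a $G$-map $\EF\to E_N(\CH)$, unique up to $G$-homotopy, and for every $X$ it induces a \piiso\ $\EF_+\sma_N(S^\fn\sma X)\to O_N^\CH X$.
\item\label{i:iso} If $X$ is $N$-free, then $A$ is a \piiso. For arbitrary $X$ and every compact subgroup $K\supseteq N$, the homomorphism $\pi_*^{K/N}(A)$ is naturally isomorphic to $\pi_*^K(\EF_+\sma X)\to\pi_*^K(X)$.
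\end{enumerate}
\end{main}

Like its predecessors, the \emph{Adams map} $A$ comes from a Pontryagin--Thom collapse onto a free $N$-orbit. The new point is that such an orbit has a canonical tubular neighborhood, which is compatible with products. Its fibers are the Voronoi cells of the orbit, parametrized by the Gaussian average of the nearest point projection.

For compact groups one can dispense with the choice of $\CH$. One can also return to the replacement $Q^\CU X=\colim_{V\subset\CU}\Omega^V\sh^VX$ of~\cite{RV}, where $\CU$ is a complete universe in the usual sense. As there, $X$ is \emph{almost good} if its adjoint structure maps are closed embeddings; good spectra are almost good.

\begin{corollary}\label{cor:compact}
Let $G$ be a compact Lie group and $N$ a closed normal subgroup.
\begin{enumerate}
\item\label{i:canonical} The Hilbert universe $\CH(G,N)=\ell^2\otimes\bigl(L^2(G)^N\bigr)^\perp$ is $N$-complete. The associated Adams map, which depends only on $(G,N,X)$, is strictly symmetric monoidal for the product $(G\times G',N\times N',X\sma X')$.
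\item\label{i:RV} There is a natural map $\EF_+\sma_N(S^\fn\sma X)\to(Q^\CU X)^N$, which is a \piiso\ if $X$ is almost good and $N$-free.
\end{enumerate}
\end{corollary}

For finite $G$, part~\ref{i:RV} recovers the theorem of Reich and Varisco; see also Remark~\ref{rem:RV}.

Since $A$ is natural in $\CH$, we may let $\CH$ vary with the level of the spectrum. This yields a global result. A map of orthogonal $G$-spectra is a \emph{$G$-global equivalence} if its restriction along every continuous homomorphism from a compact Lie group to $G$ is a \piiso; compare \cite[Appendix~A]{Stiefel} and~\cite{BL}.

\begin{theorem}\label{thm:global}
Let $G$ be a Lie group and $N$ a compact normal subgroup. There are natural $G$-global equivalences $\bL X\to X\to\bR X$ such that $(\bL X)/N$ and $(\bR X)^N$ are the left derived orbits and the right derived fixed points with respect to global equivalences. There is a natural map
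\[
\mathbf A\colon\bL(S^\fn\sma X)/N\longrightarrow(\bR X)^N,
\]
and it is a $G/N$-global equivalence whenever $\EF_+\sma X\to X$ is a $G$-global equivalence.
\end{theorem}

Finally, the range of groups in Main Theorem~\ref{thm:main} is the largest possible, and the change of replacement functor is necessary.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item\label{i:noncompact} Let $N$ be a noncompact closed normal subgroup of a Lie group $G$. For the $N$-free spectrum $X=G_+\sma H\IF_2$, the underlying spectrum of $\EF_+\sma_N(S^\fn\sma X)$ is not stably equivalent to the derived $N$-fixed points of $X$.
\item\label{i:notgood} For every finite group $G$ there is an orthogonal $G$-spectrum $X$, level equivalent to $\Sigma^\infty(G_+\sma S^1)$, such that $Q^\CU X$ is a point. So Corollary~\ref{cor:compact}\ref{i:RV} is false without a point-set hypothesis.
\end{enumerate}
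\end{theorem}

We now discuss related work. Other proofs of the Adams isomorphism for compact Lie groups in the homotopy category are due to Hu~\cite{Hu} and May and Sigurdsson~\cite[Section~16.4]{MS}, and Sanders~\cite{Sanders} gave a formal construction. Quigley and Shah~\cite{QS} treat it $\infty$-categorically for finite groups, and construct a twisted norm map for split extensions of a finite group by a compact Lie group. Cnossen~\cite{Cnossen} proves closely related duality theorems, also in the proper setting. On the point-set level, Abouzaid and Blumberg~\cite[Appendix~C]{AB} give a zig-zag model for finite groups and study its external products. The contribution of Main Theorem~\ref{thm:main} is a single explicit map with all the listed properties. For finite groups, tested on finite groups, the global Adams isomorphism is due to Cnossen, Lenz, and Linskens~\cite{CLL}, who credit the case $N=G$ to Tigilauri. As far as we know, Theorem~\ref{thm:global} is new for compact Lie groups even in the homotopy category.

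Several ideas are borrowed. We use from~\cite{RV} the functoriality of $\Omega^V\sh^V$ in $V$, and the strategy of reducing by cellular induction to the Wirthm\"uller isomorphism. Replacements indexed on linear isometries appear in Kro's work~\cite[Section~2.6]{Kro1}, and so does the device of tensoring with the level of the spectrum~\cite[Section~3]{Kro2}.

\subsection*{Structure of the article}
Section~\ref{sec:conventions} lists the standard results we use. Theorem~\ref{thm:R} is proved in Section~\ref{sec:R}. The collapse maps are constructed in Section~\ref{sec:collapse}, and the Adams map in Section~\ref{sec:construction}. Section~\ref{sec:proof} completes the proofs of Main Theorem~\ref{thm:main} and Corollary~\ref{cor:compact}. Sections~\ref{sec:global} and~\ref{sec:sharp} prove Theorems~\ref{thm:global} and~\ref{thm:sharp}.

\section{Conventions}\label{sec:conventions}

Spaces are compactly generated and weak Hausdorff; base points may be degenerate. A \emph{representation} of a compact group is finite dimensional and orthogonal. We write $P_V$ for the orthogonal projection onto a subspace $V$. Orbits, fixed points, and induction of orthogonal spectra are formed levelwise.

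Let $K$ be a compact Lie group and $X$ an orthogonal $K$-spectrum. For a $K$-representation $V$ the space $X(V)$ carries the diagonal action, and
\[
\pi_0^K(X)=\colim_V\,[S^V,X(V)]^K,
\]
where $V$ runs over the subrepresentations of a complete universe. Other degrees are obtained by adding trivial summands on one side. An inclusion of complete universes induces an isomorphism of these colimits. For a closed normal subgroup $N$, viewing $K/N$-maps as $K$-maps defines $\iota\colon\pi_*^{K/N}(X^N)\to\pi_*^K(X)$.

Let $\CL$ be the topological category of finite dimensional inner product spaces and linear isometric embeddings. Put $Q^UX=\Omega^U\sh^UX$, so that
\[
(Q^UX)(W)=\map(S^U,X(U\oplus W)).
\]
By \cite[Section~7]{RV}, applied to the trivial group, $U\mapsto Q^UX$ is a continuous functor on $\CL$, and $Q^WQ^U\cong Q^{U\oplus W}$ naturally. Isomorphisms act by conjugation and inclusions by structure maps. The map $0\to U$ induces the adjoint $\tilde\sigma\colon X\to Q^UX$ of the structure map $\sigma\colon S^U\sma X\to\sh^UX$.

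\begin{facts}\label{facts}
The following hold for compact Lie groups $K$ and arbitrary orthogonal spectra.
\begin{enumerate}
\item\label{f:shift} For every $K$-representation $V$, the maps $\tilde\sigma\colon X\to Q^VX$ and $X\to\Omega^V(S^V\sma X)$ are \piiso s \cite[Proposition~3.1.25]{Global}.
\item\label{f:exact} The functor $\pi_*^K$ takes mapping cone sequences to long exact sequences and wedges to sums \cite[Section~3.1]{Global}. Smashing with a pointed $K$-CW-complex preserves \piiso s \cite[Section~III.3]{MM}.
\item\label{f:Wirth} (Wirthm\"uller isomorphism \cite[Theorem~3.2.15]{Global}.) Let $H\leq K$ be closed and $L$ an $H$-representation. Let $s\colon L\to K$ be a \emph{slice}: a smooth map with $s(0)=1$ and $s(hl)=hs(l)h^{-1}$, such that $(l,h)\mapsto s(l)h$ is a diffeomorphism of $L\times H$ onto an open subset of $K$. For an orthogonal $H$-spectrum $Y$ let $\lambda\colon K_+\sma_HY\to S^L\sma Y$ send $[s(l),y]$ to $l\sma y$ and all other points to the base point. Then
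\[
\lambda_*\circ\res^K_H\colon\pi_*^K(K_+\sma_HY)\longrightarrow\pi_*^H(S^L\sma Y)
\]
is an isomorphism. The choice of slice does not matter, by the uniqueness of equivariant tubular neighborhoods.
\item\label{f:Illman} Smooth $K$-manifolds admit $K$-CW-structures~\cite{Illman}.
\item\label{f:reps} Let $H\leq K$ be closed. Every $H$-representation embeds in a $K$-representation, and $H$ is the isotropy group of a vector in some $K$-representation \cite[Section~III.4]{BtD}.
\end{enumerate}
\end{facts}

By~\ref{f:Illman}, the restriction of $\EF$ to a compact subgroup $K\supseteq N$ is $K$-homotopy equivalent to the corresponding universal $K$-space. By~\ref{f:reps}, if $G$ is compact, then $N$-completeness need only be checked for $K=G$. The Hilbert universe $\ell^2\otimes L^2(G)$ is complete because $L^2(G)$ contains a copy of $L^2(K)$, by local triviality of $G\to K\backslash G$.

We also use reduced mapping telescopes of sequences $Y_0\to Y_1\to\cdots$ of pointed $K$-spaces. The telescope is the union of the partial telescopes along closed embeddings, so every map from a compact space factors through one of them. The $k$th partial telescope deformation retracts onto $Y_k$. Hence
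\begin{equation}\label{eq:tel}
\colim_k\,[B,Y_k]^K\cong[B,\tel_kY_k]^K
\end{equation}
for every compact pointed $K$-space $B$. For the same reason $\tel_k\Omega^WY_k\to\Omega^W\tel_kY_k$ is a $K$-weak equivalence, and so is $\tel_kY_k\to\colim_kY_k$ if the maps in the sequence are closed embeddings.

\section{Replacements by \texorpdfstring{$\Omega$}{Omega}-spectra}\label{sec:R}

\begin{definition}[Weights]
A \emph{weight} is a continuous functor $\CW$ from $\CL^{\mathrm{op}}$ to unpointed spaces. For an orthogonal spectrum $X$ define the enriched coend
\[
\CW\odot X=\int^{U\in\CL}\CW(U)_+\sma Q^UX .
\]
If a group acts on $\CW$ and on $X$, it acts diagonally on $\CW\odot X$.
\end{definition}

The functor $-\odot X$ preserves colimits and equivariant homotopies, and $\CL(-,V)\odot X\cong Q^VX$. Homotopies will be constructed on the level of weights, which is why we need no hypothesis on $X$.

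\begin{construction}[Replacement]
Let $\CP(\CH)$ be the space of self-adjoint operators $T$ on $\CH$ of finite rank with $0\leq T\leq1$, in the norm topology. Put $\Fix(T)=\ker(1-T)$. Define a weight by
\[
\CW^\CH(U)=\{(T,f)\mid T\in\CP(\CH),\ f\colon U\to\CH\text{ a linear isometry},\ Tf=f\},
\]
again with the norm topology, and let $R^\CH X=\CW^\CH\odot X$. A linear isometry $u\colon\CH\to\CH'$ acts by $(T,f)\mapsto(uTu^*,uf)$. We have $R^0X=X$, and $r$ is induced by $0\to\CH$.
\end{construction}

Every $T$ is a convex combination of the projections onto a flag with smallest member $\Fix(T)$. So one may think of $R^\CH X$ as a homotopy colimit of the spectra $Q^VX$ over the topological poset of finite dimensional subspaces of $\CH$.

\begin{proof}[Proof of Theorem~\ref{thm:R}\ref{i:R-fun}]
Functoriality is clear. Since $T$ and $f$ have finite rank, $(uTu^*,uf)$ is jointly continuous in $(u,T,f)$ when the isometries $u$ carry the strong topology. This gives the statement on group actions. Smashing loops and shuffling coordinates gives maps $Q^UX\sma Q^{U'}X'\to Q^{U\oplus U'}(X\sma X')$, and direct sum gives maps $\CW^\CH(U)\times\CW^{\CH'}(U')\to\CW^{\CH\oplus\CH'}(U\oplus U')$. Both are natural, associative, commutative, and unital. They induce the required products, because the smash product commutes with coends in each variable.
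\end{proof}

Fix a compact Lie group $K$. An ascending sequence $V_\bullet=(V_0\subseteq V_1\subseteq\cdots)$ of $K$-representations has a \emph{telescope weight}
\[
\CW[V_\bullet](U)=\bigcup_{k\geq0}\,[k,k+1]\times\CL(U,V_k),
\]
for which $\CW[V_\bullet]\odot X\cong\tel_kQ^{V_k}X$.

\begin{lemma}\label{lem:tel}
Suppose that every irreducible summand of every $V_k$ occurs in $V'_l$ with multiplicity tending to infinity with $l$. Then there is exactly one $K$-homotopy class of $K$-maps $\CW[V_\bullet]\to\CW[V'_\bullet]$.
\end{lemma}

\begin{proof}
The source is obtained from $\coprod_k\CL(-,V_k)$ by attaching the cells $\CL(-,V_k)\times[0,1]$. By the Yoneda lemma, $K$-maps $\CL(-,V_k)\times B\to\CW$ correspond to maps $B\to\CW(V_k)^K$. It therefore suffices that $\CW[V'_\bullet](V_k)^K$ is weakly contractible. This space is the telescope over $l$ of the spaces $\CL(V_k,V'_l)^K$. These are products of real, complex, and quaternionic Stiefel manifolds, whose connectivity tends to infinity.
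\end{proof}

Now let $\CH$ be a Hilbert $K$-universe. A \emph{cofinal sequence} is a sequence of subrepresentations $0=V_0\subseteq V_1\subseteq\cdots$ of $\CH$ such that every finite dimensional subrepresentation of $\CH$ is isomorphic to a subrepresentation of some $V_k$. Such sequences exist, since $K$ has only countably many isomorphism classes of representations. Fix one, and put $T_t=(k+1-t)P_{V_k}+(t-k)P_{V_{k+1}}$ for $t\in[k,k+1]$.

\begin{proposition}\label{prop:R-tel}
The map $\CW[V_\bullet]\to\CW^\CH$, $(t,f)\mapsto(T_t,f)$, is a $K$-homotopy equivalence of weights. Hence $\tel_kQ^{V_k}X\to R^\CH X$ is a $K$-homotopy equivalence for every orthogonal $K$-spectrum $X$.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{lem:swindle}
Any two $K$-maps from a weight with $K$-action to $\CW^\CH$ are $K$-homotopic.
\end{lemma}

\begin{proof}
Identify $\CH$ with $L^2[0,1]\otimes\CH$. As in~\cite{DD}, rescaling $[0,1]$ onto subintervals gives strongly continuous paths of $K$-isometries from the identity to two isometries with orthogonal images. We may thus assume that the two maps come from two orthogonal subrepresentations of $\CH$. If their values at a point are $(T,f)$ and $(T',f')$, concatenate the three paths
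\[
(T+sT',f),\qquad\bigl(T+T',\sqrt{1-s}\,f+\sqrt s\,f'\bigr),\qquad\bigl((1-s)T+T',f'\bigr),
\]
where $0\leq s\leq1$. These formulas are equivariant and natural in $U$.
\end{proof}

\begin{lemma}\label{lem:charts}
There are a continuous $K$-invariant function $t\colon\CP(\CH)\to[0,\infty)$ and a norm continuous family of bounded operators $\phi_T$ on $\CH$, with $\phi_{kTk^{-1}}=k\phi_Tk^{-1}$, such that $\phi_T$ maps $\Fix(T)$ isometrically into $V_{\lfloor t(T)\rfloor}$.
\end{lemma}

\begin{proof}
A \emph{chart} consists of an invariant open set $D\subseteq\CP(\CH)$, a $K$-representation $W$ that embeds in $\CH$, and a continuous $K$-map $\phi\colon D\to\Hom(\CH,W)$ such that each $\phi_T$ is isometric on $\Fix(T)$.

We first construct a chart around a given operator $S\in\CP(\CH)$. Choose $c\in(0,1)$ outside its spectrum. On the open set of those $T$ whose spectrum avoids $c$, the spectral projection $\Pi_T$ for $(c,1]$ is continuous and equivariant. By the Peter--Weyl theorem there is a finite dimensional subrepresentation $W\subseteq\CH$ with $\|(1-P_W)\Pi_S\|<1$. Let $D$ be the invariant open set on which $\Pi_T$ is defined and satisfies this inequality, and put
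\[
\phi_T=P_W\Pi_T\bigl(1-\Pi_T(1-P_W)\Pi_T\bigr)^{-1/2}.
\]
Then $\phi_T^*\phi_T=\Pi_T$, so $\phi_T$ is isometric on $\Fix(T)$.

The space $\CP(\CH)/K$ is metrizable. By Stone's theorem \cite[Theorem~4.4.1]{Engelking}, every open cover of it has an open refinement that is a countable union of families of pairwise disjoint sets. Disjoint charts with isomorphic $W$ combine to a single chart. So there is a countable cover by charts $(D_i,W_i,\phi^i)$. Choose a subordinate locally finite invariant partition of unity $(\rho_i)$. Since $\CH$ is a universe and $V_\bullet$ is cofinal, we can realize the $W_i$ as pairwise orthogonal subrepresentations $W_i\subseteq V_{k_i}$. Put $\phi_T=\sum_i\sqrt{\rho_i(T)}\,\phi^i_T$, which is isometric on $\Fix(T)$. The function $\max\{k_i\mid\rho_i(T)>0\}$ is locally bounded on $\CP(\CH)/K$, so it is dominated by a continuous function~$t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R-tel}]
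The formula $(T,f)\mapsto(t(T),\phi_Tf)$ defines a $K$-map $\CW^\CH\to\CW[V_\bullet]$. Both composites are homotopic to the identity, by Lemmas \ref{lem:tel} and~\ref{lem:swindle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}\ref{i:R-repl}--\ref{i:R-fix}]
Each statement concerns one compact subgroup $K$ at a time. By Proposition~\ref{prop:R-tel} we may replace $R^\CH X$ by $Z=\tel_kQ^{V_k}X$, and $r$ by the inclusion of the first term. Then \ref{i:R-repl} follows from Fact~\ref{facts}\ref{f:shift} and~\eqref{eq:tel}.

For~\ref{i:R-Omega}, let $W$ be a $K$-representation. The map $\tilde\sigma\colon Z\to Q^WZ$ factors as
\[
\tel_kQ^{V_k}X\longrightarrow\tel_kQ^{V_k\oplus W}X\cong\tel_kQ^WQ^{V_k}X\longrightarrow Q^W\tel_kQ^{V_k}X.
\]
The first map is induced by $\CW[V_\bullet]\to\CW[V_\bullet\oplus W]$. As $\CH$ is complete, this is a $K$-homotopy equivalence by Lemma~\ref{lem:tel}. The last map is a $K$-weak equivalence at every $K$-representation, by the remark after~\eqref{eq:tel}.

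For~\ref{i:R-fix}, let $\CU=\bigcup_kV_k$ and let $\CV$ be a complete $K$-universe. By~\eqref{eq:tel}, both $\pi_0^{K/N}(Z^N)$ and $\pi_0^K(Z)$ have the form
\[
\colim_{k,W}\,[S^{V_k\oplus W},X(V_k\oplus W)]^K,
\]
with $W\subset\CV^N$ in the first case and $W\subset\CV$ in the second. So $\iota$ is induced by the inclusion $\CU\oplus\CV^N\subseteq\CU\oplus\CV$. An irreducible $K$-representation $V$ satisfies $V^N=0$ or $V^N=V$, so both universes are complete and $\iota$ is bijective. The same argument applies in all degrees.
\end{proof}

\section{Collapse maps}\label{sec:collapse}

Let $N$ be a compact Lie group and $V$ an $N$-representation. The \emph{free} vectors, those with trivial isotropy group, form an open subset $V^\circ\subseteq V$. For $v\in V^\circ$ the orbit map $n\mapsto nv$ is a smooth embedding, with tangent space $\fn v$ at $v$, and $v\perp\fn v$. The \emph{Voronoi cell} of $v$ is the closed convex cone
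\[
C_v=\{w\in V\mid\langle w,v-nv\rangle\geq0\text{ for all }n\in N\}.
\]
Let $p_v\colon V\to C_v$ be the nearest point projection.

\begin{lemma}\label{lem:cone}
The cone $C_v$ is contained in $(\fn v)^\perp$ and is a neighborhood of $v$ in this subspace. The map $(v,z)\mapsto p_v(z)$ is continuous on $V^\circ\times V$.
\end{lemma}

\begin{proof}
If $w\in C_v$, then $n\mapsto\langle w,v-nv\rangle$ has a minimum at $1$, so $w\perp\fn v$. We claim:
\begin{itemize}
\item[$(*)$] Let $w\in C_v$ and $\epsilon>0$. If $v_i\to v$ and $w_i\to w+\epsilon v$ with $w_i\perp\fn v_i$, then $w_i\in C_{v_i}$ for large~$i$.
\end{itemize}
Indeed, $h(n)=\langle w+\epsilon v,v-nv\rangle\geq\frac\epsilon2|v-nv|^2$. So $h$ vanishes only at $1$, where its Hessian is positive definite. The functions $h_i(n)=\langle w_i,v_i-nv_i\rangle$ converge to $h$ in the $C^2$-topology, and both $h_i$ and $dh_i$ vanish at $1$. By Taylor's theorem near $1$ and uniform convergence elsewhere, $h_i\geq0$ for large $i$. This proves~$(*)$. The case $w=0$, $\epsilon=1$, $v_i=v$ gives the first assertion.

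Now let $(v_i,z_i)\to(v,z)$. The sequence $p_{v_i}(z_i)$ is bounded; let $q$ be a limit point. Then $q\in C_v$. Given $w\in C_v$ and $\epsilon>0$, let $w_i$ be the projection of $w+\epsilon v$ to $(\fn v_i)^\perp$. These subspaces vary continuously, because the $v_i$ and $v$ are free, so $w_i\to w+\epsilon v$. By~$(*)$ we get $|z-q|\leq|z-w-\epsilon v|$. Letting $\epsilon\to0$ shows that $q=p_v(z)$.
\end{proof}

\begin{construction}[Canonical tube]
Let $\gamma$ be the standard Gaussian probability measure on $V$. For $v\in V^\circ$ and $z\in V$ put
\[
\theta_v(z)=\int_Vp_v(z+y)\,d\gamma(y),
\]
and let $\xi_v(z)\in\fn$ be the element with $\xi_v(z)\cdot v=P_{\fn v}(z)$. Define
\[
\tau_v\colon N\times V\longrightarrow\fn\times V,\qquad\tau_v(n,z)=\bigl(\xi_v(z),\,n\,\theta_v(z)\bigr).
\]
\end{construction}

\begin{lemma}\label{lem:tube}
The map $(v,n,z)\mapsto(v,\tau_v(n,z))$ is an open embedding of $V^\circ\times N\times V$ into $V^\circ\times\fn\times V$.
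\end{lemma}

\begin{proof}
It is continuous by Lemma~\ref{lem:cone} and dominated convergence, as $|p_v(z)|\leq|z|$. By invariance of domain it suffices to show that each $\tau_v$ is injective.

For $m\neq1$ the linear function $\langle-,v-mv\rangle$ is nonnegative on $C_v$ and positive at $v\in C_v$. Since $\gamma$ has full support,
\begin{equation}\label{eq:strict}
\langle\theta_v(z),v\rangle>\langle\theta_v(z),mv\rangle\qquad\text{for all $z$ and all $m\neq1$.}
\end{equation}
So $nv$ is the unique point of the orbit that maximizes the inner product with $n\theta_v(z)$. Suppose that $\tau_v(n,z)=\tau_v(n',z')$. It follows that $n=n'$ and $\theta_v(z)=\theta_v(z')$, and also $h=z'-z\in(\fn v)^\perp$.

The projection $p$ onto any closed convex set satisfies $\langle p(a)-p(b),a-b\rangle\geq|p(a)-p(b)|^2$. Therefore
\begin{equation}\label{eq:monotone}
\langle\theta_v(z')-\theta_v(z),h\rangle\geq\int_V|p_v(z'+y)-p_v(z+y)|^2\,d\gamma(y).
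\end{equation}
The left side is zero, so the integrand vanishes identically, and in particular $p_v(v+h)=v$. Since $C_v$ is a neighborhood of $v$ in $(\fn v)^\perp$, this forces $h=0$.
\end{proof}

Define the collapse map
\[
c_v\colon S^\fn\sma S^V\longrightarrow S^V\sma N_+,\qquad
c_v(\xi\sma w)=\begin{cases}nz\sma n&\text{if }(\xi,w)=\tau_v(n,z),\\ *&\text{otherwise.}\end{cases}
\]
It is jointly continuous in $v$ and $\xi\sma w$. Indeed, the target is the one-point compactification of $V\times N$. The preimage of an open subset of $V\times N$ is open by Lemma~\ref{lem:tube}, and the preimage of a compact subset is proper over $V^\circ$, hence closed.

For an orthogonal $N$-spectrum $X$, let $b_v\colon S^\fn\sma X\to\Omega^V(S^V\sma X)$ be adjoint to
\[
S^\fn\sma S^V\sma X\xrightarrow{c_v\sma\id}S^V\sma N_+\sma X\xrightarrow{\text{action}}S^V\sma X,
\]
and put $a_v=\Omega^V\sigma\circ b_v$. Since $c_v(\xi\sma mw)=m\cdot c_v(\xi\sma w)$ for $m\in N$, the values of $a_v$ are $N$-fixed. We obtain a map of orthogonal spectra
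\[
V^\circ_+\sma S^\fn\sma X\longrightarrow(Q^VX)^N,\qquad v\sma\xi\sma x\longmapsto a_v(\xi\sma x),
\]
which is natural in $X$.

\begin{lemma}\label{lem:a}\leavevmode
\begin{enumerate}
\item\label{a:iso} The maps $b_v$ and $a_v$ are compatible with isomorphisms of quadruples $(N,V,v,X)$.
\item\label{a:product} For $N\times N'$ acting on $V\oplus V'$, the map $a_{(v,v')}$ is $a_v\sma a_{v'}$ followed by the product $Q^VX\sma Q^{V'}X'\to Q^{V\oplus V'}(X\sma X')$, up to the shuffle of smash factors.
\item\label{a:stable} If $N=1$, then $a_v=\tilde\sigma$. For any $N$ and any $N$-equivariant linear isometry $f\colon V\to V'$ we have $f_*\circ a_v=a_{f(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{a:iso} holds because no choices were made; in particular we used no inner product on $\fn$. For~\ref{a:product}, note that $C_{(v,v')}=C_v\times C_{v'}$. The projection onto a product of convex sets is the product of the projections, and $\gamma$ is a product measure. So $\tau_{(v,v')}=\tau_v\times\tau_{v'}$ and $c_{(v,v')}=c_v\sma c_{v'}$.

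If $N=1$, then $C_v=V$, and $\theta_v=\id$ since $\gamma$ has mean zero. For the last claim we may assume by~\ref{a:iso} that $f$ is the inclusion $V\subseteq V\oplus W$. Then $C_{f(v)}=C_v\times W$, so $\theta_{f(v)}=\theta_v\times\id_W$. Thus $\tau_{f(v)}(n,z,z')=(\tau_v(n,z),nz')$, and $c_{f(v)}=c_v\sma\id_{S^W}$.
\end{proof}

\section{Construction of the Adams map}\label{sec:construction}

Let $G$ be a Lie group, $N$ a compact normal subgroup, and $\CH$ a Hilbert $G$-representation. The group $G$ acts on $S^\fn$ through the adjoint representation.

\begin{construction}[Adams map]\label{constr:adams}
Define the metrizable $G$-space
\[
E_N(\CH)=\{(T,v)\in\CP(\CH)^N\times\CH\mid Tv=v\text{ and $v$ is free for $N$}\},
\]
with action $g(T,v)=(gTg^{-1},gv)$. For $(T,v)\in E_N(\CH)$ the space $V=\Fix(T)$ is an $N$-representation with $v\in V^\circ$, and $(T,\incl)$ is an $N$-fixed point of $\CW^\CH(V)$. Put
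\[
\widetilde A\colon E_N(\CH)_+\sma S^\fn\sma X\longrightarrow(R^\CH X)^N,\qquad(T,v)\sma\xi\sma x\longmapsto\bigl[(T,\incl),\,a_v(\xi\sma x)\bigr].
\]
An element $g\in G$ gives an isomorphism $(N,V,v,X)\cong(N,gV,gv,X)$ which is conjugation on $N$. So $\widetilde A$ is $G$-equivariant by Lemma~\ref{lem:a}\ref{a:iso}. Since $N$ acts trivially on the target, $\widetilde A$ factors through the $N$-orbits, and this defines~$A$.
\end{construction}

The dimension of $\Fix(T)$ can jump, so continuity needs an argument.

\begin{lemma}
The map $\widetilde A$ is continuous.
\end{lemma}

\begin{proof}
We show that at each level $W$ the adjoint
\[
E_N(\CH)\longrightarrow\map\bigl(S^\fn\sma X(W),(R^\CH X)(W)\bigr)
\]
is continuous. Let $U$ be an $N$-representation, $(T,f)\in\CW^\CH(U)^N$, and $u\in U^\circ$. By Lemma~\ref{lem:a}\ref{a:stable}, the adjoint sends $(T,fu)$ to $[(T,f),a_u(-)]$, which depends continuously on $(T,f,u)$. Since $E_N(\CH)$ is metrizable, it suffices to show that every convergent sequence $(T_i,v_i)\to(T,v)$ has a subsequence that lifts to a convergent sequence in some $\CW^\CH(U)^N\times U^\circ$.

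Let $P$ be the projection onto $\Fix(T)$. As $T$ has finite rank, there is a $\delta>0$ with $|(1-T)y|\geq\delta|(1-P)y|$ for all $y$. For unit vectors $y\in\Fix(T_i)$ this gives
\[
|(1-P)y|\leq\|T_i-T\|/\delta\longrightarrow0.
\]
So for large $i$ the $N$-map $P$ embeds $\Fix(T_i)$ into $\Fix(T)$, which has only finitely many isomorphism classes of subrepresentations. After passing to a subsequence there are an $N$-representation $U$ and $N$-isometries $f_i\colon U\cong\Fix(T_i)$. Passing to a further subsequence, the maps $Pf_i\colon U\to\Fix(T)$ converge. Since $f_i-Pf_i\to0$, the $f_i$ converge to an $N$-isometry $f$ with $Tf=f$. The vectors $u_i=f_i^*v_i$ converge to $u=f^*v$. From $f_iu_i=v_i$ we get $fu=v$, so $u$ is free. Thus $(T_i,f_i,u_i)\to(T,f,u)$ is the required lift.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}\ref{i:natural} and~\ref{i:monoidal}]
Naturality in $X$ and $\CH$ follows from the formula and Lemma~\ref{lem:a}\ref{a:stable}. The underlying map of $A$ depends only on the actions of $N$, so Lemma~\ref{lem:a}\ref{a:iso} gives the statement on restriction. The product on the source is induced by $S^\fn\sma S^{\fn'}\cong S^{\fn\oplus\fn'}$ and
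\[
E_N(\CH)\times E_{N'}(\CH')\to E_{N\times N'}(\CH\oplus\CH'),\quad\bigl((T,v),(T',v')\bigr)\mapsto\bigl(T\oplus T',(v,v')\bigr).
\]
The product on the target comes from Theorem~\ref{thm:R}\ref{i:R-fun}. Since $\Fix(T\oplus T')=\Fix(T)\oplus\Fix(T')$, the square commutes by Lemma~\ref{lem:a}\ref{a:product}. The unit condition is Lemma~\ref{lem:a}\ref{a:stable}.
\end{proof}

Next we determine the homotopy type of $E_N(\CH)$.

\begin{proposition}\label{prop:E}
Let $K\supseteq N$ be a compact subgroup, and suppose that $\CH$ is a Hilbert $K$-universe with cofinal sequence $V_\bullet$. Put $E[V_\bullet]=\bigcup_k[k,k+1]\times V_k^\circ$.
\begin{enumerate}
\item\label{E:unique} Any two $K$-maps from a $K$-space to $E_N(\CH)$ are $K$-homotopic. In particular, both projections $E_N(\CH)\times E_N(\CH)\to E_N(\CH)$ are $K$-homotopy equivalences.
\item\label{E:tel} The map $E[V_\bullet]\to E_N(\CH)$, $(t,v)\mapsto(T_t,v)$, is a $K$-homotopy equivalence.
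\item\label{E:universal} If $\CH$ is $N$-complete, then $E_N(\CH)$ is $K$-homotopy equivalent to $\EF$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~\ref{E:unique} use the homotopies of Lemma~\ref{lem:swindle}, with $v$ in place of $f$. If $v$ and $v'$ are free vectors in orthogonal subrepresentations, then $\sqrt{1-s}\,v+\sqrt s\,v'$ is free.

The space $E[V_\bullet]$ has the homotopy type of a $K$-CW-complex by Fact~\ref{facts}\ref{f:Illman}. Suppose that its $H$-fixed set is nonempty, for a closed subgroup $H\leq K$. Then for every $k$ some $V_l$ contains a free $H$-fixed vector $v'$ orthogonal to $V_k$, and the straight lines to $v'$ contract $(V_k^\circ)^H$ inside $(V_l^\circ)^H$. So every fixed set is empty or weakly contractible, and hence every $K$-self-map of $E[V_\bullet]$ is homotopic to the identity.

With the notation of Lemma~\ref{lem:charts}, the operator $\phi_T$ is $N$-equivariant whenever $T$ is. So $(T,v)\mapsto(t(T),\phi_Tv)$ is a $K$-map $E_N(\CH)\to E[V_\bullet]$. By~\ref{E:unique} and the previous paragraph it is a homotopy inverse as required in~\ref{E:tel}.

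For~\ref{E:universal}, the fixed set of $H$ is empty if $H\cap N\neq1$. If $H\cap N=1$, choose a $K$-representation $W$ and a vector $w\in W$ with isotropy group $H$. The component of $w$ in $(W^N)^\perp$ is still $H$-fixed and free for $N$, and $(W^N)^\perp$ embeds in some $V_k$. So $E[V_\bullet]^H$ is nonempty.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}\ref{i:source}]
If $H$ is compact and $H\cap N=1$, then $E_N(\CH)^H$ is contractible, by Proposition~\ref{prop:E} for $K=HN$. So the $G$-map exists and is unique up to homotopy. By the same proposition it is a $K$-homotopy equivalence for every compact $K\supseteq N$. The induced map of spectra is therefore a $K/N$-homotopy equivalence. As $N$ is compact, every compact subgroup of $G/N$ has the form $K/N$.
\end{proof}

\section{Proof of the Adams isomorphism}\label{sec:proof}

The Adams map commutes with restriction to compact subgroups containing $N$. So to prove Main Theorem~\ref{thm:main}\ref{i:iso} we may assume that $G=K$ is compact. Let $\CH$ be an $N$-complete Hilbert $G$-universe, and abbreviate $J=G/N$ and $E=E_N(\CH)$. By Theorem~\ref{thm:R}, $\pi_*^J(A)$ is isomorphic to the natural homomorphism
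\[
\alpha_X=r_*^{-1}\circ\iota\circ A_*\colon\pi_*^J(O_N^\CH X)\longrightarrow\pi_*^G(X).
\]

\begin{keylemma}\label{lem:key}
Let $H\leq G$ be closed with $H\cap N=1$, let $Y$ be any orthogonal $H$-spectrum, and let $X=G_+\sma_HY$. Then $\alpha_X$ is an isomorphism.
\end{keylemma}

\begin{proof}
We first make $\alpha_X$ explicit. Choose a $G$-subrepresentation $V\subseteq\CH$ and an $H$-fixed vector $v\in V^\circ$, as in the proof of Proposition~\ref{prop:E}. The inclusion of the point $(P_V,v)$ into $E$ is an $H$-homotopy equivalence. View $H$ also as a subgroup of $J$. We get a $J$-homotopy equivalence
\[
i\colon M=J_+\sma_H(S^\fn\sma Y)\longrightarrow J_+\sma_H(E_+\sma S^\fn\sma Y)\cong O_N^\CH X.
\]
As a $G$-map to $R^\CH X$, the composite $A\circ i$ equals
\[
M\xrightarrow{\ \tilde b\ }\Omega^V(S^V\sma X)\xrightarrow{\Omega^V\sigma}Q^VX\xrightarrow{\ j\ }R^\CH X,
\]
where $j$ is given by $(P_V,\incl)\in\CW^\CH(V)$, and $\tilde b[gN,\xi\sma y]=g\cdot b_v(\xi\sma[1,y])$. The adjoint $b\colon S^V\sma M\to S^V\sma X$ of $\tilde b$ is
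\begin{equation}\label{eq:b}
b\bigl(w\sma[gN,\xi\sma y]\bigr)=\begin{cases}gnz\sma[gn,y]&\text{if }(\xi,g^{-1}w)=\tau_v(n,z),\\ *&\text{otherwise.}\end{cases}
\end{equation}
By Fact~\ref{facts}\ref{f:shift}, an equivariant map $f\colon S^V\sma Z\to S^V\sma Z'$ induces a map $f_\sharp$ from the equivariant homotopy groups of $Z$ to those of $Z'$. This is functorial and commutes with restriction to subgroups. The path $sP_V$, $0\leq s\leq1$, gives a homotopy from $r$ to $j\circ\tilde\sigma$. Therefore
\[
\alpha_X\circ i_*=b_\sharp\circ\iota\colon\pi_*^J(M)\longrightarrow\pi_*^G(M)\longrightarrow\pi_*^G(X).
\]

We now compare the Wirthm\"uller isomorphisms for $H\leq G$ and $H\leq J$. Choose an invariant inner product on the Lie algebra $\mathfrak g$, and let $L$ be the orthogonal complement of $\fn\oplus\mathfrak h$. Put $s(\eta)=\exp\bigl(\epsilon\eta/\sqrt{1+|\eta|^2}\bigr)$ for $\eta\in\mathfrak g$. For small $\epsilon>0$ both $s\colon\fn\to N$ and
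\begin{equation}\label{eq:slice}
L\times N\times H\longrightarrow G,\qquad(\eta,n,h)\longmapsto s(\eta)nh,
\end{equation}
are diffeomorphisms onto open subsets. Here we use that multiplication $N\times H\to NH$ is a diffeomorphism. So $(\eta,\zeta)\mapsto s(\eta)s(\zeta)$ is a slice $L\oplus\fn\to G$, and $\eta\mapsto s(\eta)N$ is a slice $L\to J$. Let
\[
\lambda\colon X\longrightarrow S^L\sma S^\fn\sma Y\qquad\text{and}\qquad\lambda'\colon M\longrightarrow S^L\sma S^\fn\sma Y
\]
be the associated $H$-maps from Fact~\ref{facts}\ref{f:Wirth}.

Let $W=V\oplus L\oplus\fn$ and define $e\colon W\to W$ by
\[
e(u,\eta,\zeta)=\bigl(s(\eta)s(\zeta)\theta_v(z),\ \eta,\ \xi_v(z)\bigr),\qquad\text{where }z=s(\zeta)^{-1}s(\eta)^{-1}u.
\]
This map is $H$-equivariant, because $v$ is $H$-fixed. Its value determines $\eta$ and $\tau_v(s(\zeta),z)$, so it is injective, hence an open embedding. Let $\psi\colon S^W\to S^W$ be its collapse map. We claim that the square of $H$-spectra
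\[
\begin{tikzcd}
S^V\sma M\arrow{r}{b}\arrow{d}[swap]{\id\sma\lambda'}&S^V\sma X\arrow{d}{\id\sma\lambda}\\
S^W\sma Y\arrow{r}{\psi\sma\id}&S^W\sma Y
\end{tikzcd}
\]
commutes. Consider $w\sma[gN,\xi\sma y]$. If $g\notin s(L)NH$, both composites give the base point. Otherwise we may assume that $g=s(\eta)$. By~\eqref{eq:slice}, $gn$ lies in $s(L)s(\fn)H$ exactly when $n=s(\zeta)$ for some $\zeta\in\fn$. So by~\eqref{eq:b} the upper composite gives $(u,\eta,\zeta)\sma y$ if $(w,\eta,\xi)=e(u,\eta,\zeta)$, and the base point otherwise. This is also the value of the lower composite.

For every closed $H'\leq H$, the map $\psi^{H'}$ is the collapse map of an open embedding of the vector space $W^{H'}$ into itself. It has degree $\pm1$, or is the identity of $S^0$. So $\psi$ is an $H$-homotopy equivalence by the equivariant Whitehead theorem. The square now gives
\[
(\lambda_*\circ\res^G_H)\circ\alpha_X\circ i_*=(\psi\sma\id)_\sharp\circ(\lambda'_*\circ\res^J_H).
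\]
The two composites involving restrictions are Wirthm\"uller isomorphisms. Hence $\alpha_X$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}\ref{i:iso}]
Fix $X$, and consider $\alpha_{Z\sma X}$ for pointed $G$-CW-complexes $Z$. The functor $O_N^\CH$ commutes with mapping cones, wedges, and homotopies. So by Fact~\ref{facts}\ref{f:exact}, source and target of $\alpha_{Z\sma X}$ are additive homology theories in~$Z$.

Both $A$ and $r$ are compatible with the canonical map $S^1\sma R^\CH X\to R^\CH(S^1\sma X)$, as one sees from their formulas. Thus $\alpha$ commutes with suspension isomorphisms, and by naturality with connecting homomorphisms. Since $G/H_+\sma X\cong G_+\sma_HX$, Key Lemma~\ref{lem:key} shows that $\alpha_{Z\sma X}$ is an isomorphism for $Z=G/H_+$ with $H\cap N=1$. By induction over skeleta and passage to their telescope, it is an isomorphism for $Z=\EF_+$.

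The projection $\EF_+\sma X\to X$ induces the commutative square
\[
\begin{tikzcd}
\pi_*^J\bigl(O_N^\CH(\EF_+\sma X)\bigr)\arrow{r}{\alpha}[swap]{\cong}\arrow{d}&\pi_*^G(\EF_+\sma X)\arrow{d}\\
\pi_*^J(O_N^\CH X)\arrow{r}{\alpha_X}&\pi_*^G(X).
\end{tikzcd}
\]
The left map is an isomorphism, because $E\times\EF\to E$ is a $G$-homotopy equivalence. This proves the second statement of~\ref{i:iso}, which implies the first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
\ref{i:canonical} The Peter--Weyl theorem shows that $\CH(G,N)$ is $N$-complete. We use Haar measures of total mass one. The space $(L^2(G)^N)^\perp$ consists of the functions with vanishing averages over the cosets of $N$. In particular they have integral zero. So pullback along the two projections defines a linear isometry
\[
\CH(G,N)\oplus\CH(G',N')\longrightarrow\CH(G\times G',N\times N').
\]
These isometries are equivariant, associative, and commutative, and $\CH(1,1)=0$. Now apply Main Theorem~\ref{thm:main}\ref{i:natural} and~\ref{i:monoidal}.

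\ref{i:RV} Let $\CH$ be the completion of $\CU$ and $V_\bullet$ a cofinal sequence with union $\CU$. The maps $a_v$ define
\[
E[V_\bullet]_+\sma_N(S^\fn\sma X)\longrightarrow(\tel_kQ^{V_k}X)^N .
\]
Under the homotopy equivalences of Propositions \ref{prop:R-tel} and~\ref{prop:E} this map corresponds to $A$, so it is a \piiso\ for $N$-free $X$. Precompose with a $G$-homotopy equivalence $\EF\to E[V_\bullet]$ and postcompose with the fixed points of $\tel_kQ^{V_k}X\to Q^\CU X$. If $X$ is almost good, the maps $Q^{V_k}X\to Q^{V_{k+1}}X$ are levelwise closed embeddings \cite[Section~5]{RV}. The map from the telescope to the colimit is then a $G$-weak equivalence at every $G$-representation, and so it induces a \piiso\ on $N$-fixed points.
\end{proof}

\begin{remark}\label{rem:RV}
For finite $G$, the map of Corollary~\ref{cor:compact}\ref{i:RV} is naturally homotopic to that of \cite[Section~13]{RV}. In our notation the latter sends $e\sma x$ to $d(e)_*a'_v(x)$. Here $v$ is a vector in a representation $U$ of $N\rtimes G$, free for $N\rtimes1$ and fixed by $1\rtimes G$, and $d(e)\colon U\to\CU$ is an $N$-isometry. The map $a'_v$ is defined like $a_v$, with $\theta'(z)=v+\epsilon\arctan(|z|)z/|z|$ in place of $\theta_v$. For small $\epsilon$ both $\theta'$ and $\theta_v$ satisfy~\eqref{eq:strict}, and both are strictly monotone; compare~\eqref{eq:monotone}. Their convex combinations therefore give an equivariant homotopy through embeddings, and so a homotopy to $e\sma x\mapsto a_{d(e)v}(x)$. Finally, any two $G$-maps $\EF\to\bigcup_kV_k^\circ$ are homotopic.
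\end{remark}

\section{The global Adams isomorphism}\label{sec:global}

Let $G$ be a Lie group, $N$ a compact normal subgroup, $J=G/N$, and $\CH$ an $N$-complete Hilbert $G$-universe.

A continuous functor $U\mapsto Z_U$ from $\CL$ to orthogonal spectra has a \emph{diagonal} orthogonal spectrum, with $(\diag Z)(W)=Z_W(W)$. Its structure map along an isometry $f\colon W\to W'$ is that of $Z_W$, followed by $f_*\colon Z_W(W')\to Z_{W'}(W')$. Suppose that a compact Lie group $H$ acts on $Z$, and let $U_0\subseteq U_1\subseteq\cdots$ exhaust a complete $H$-universe. By cofinality of the diagonal in a double colimit,
\begin{equation}\label{eq:diag}
\pi_*^H(\diag Z)\cong\colim_i\pi_*^H(Z_{U_i}),
\end{equation}
where $H$ acts on $Z_{U_i}$ through both $Z$ and $U_i$.

\begin{construction}[Global Adams map]
Put
\[
\bL X=\diag\bigl(U\mapsto E_N(U\otimes\CH)_+\sma X\bigr),\qquad\bR X=\diag\bigl(U\mapsto R^{U\otimes\CH}X\bigr).
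\]
Projection and $r$ give maps $\bL X\to X\to\bR X$. By Main Theorem~\ref{thm:main}\ref{i:natural}, the Adams maps for the Hilbert representations $U\otimes\CH$ are natural in $U$. Their diagonal is $\mathbf A$.
\end{construction}

Let $\varphi\colon H\to J$ be a continuous homomorphism from a compact Lie group. Then $G'=H\times_JG$ is a compact Lie group with normal subgroup $N$ and quotient $H$. Write $X'$ for the restriction of $X$ to $G'$. With $U_i$ as above, $\CK_i=U_i\otimes\CH$ is a Hilbert $G'$-universe, and so is the completion $\CK$ of $\bigcup_i\CK_i$.

\begin{lemma}\label{lem:K-complete}
The Hilbert $G'$-universe $\CK$ is $N$-complete.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible $G'$-representation with $W^N=0$. The image $K$ of $G'$ in $G$ is compact and contains $N$. By Fact~\ref{facts}\ref{f:reps}, $W$ embeds $N$-equivariantly in a $K$-representation $V$. We may assume that $V^N=0$, and hence that $V\subseteq\CH$. Then $U=\Hom_N(V,W)$ is a nonzero $H$-representation, and evaluation $U\otimes V\to W$ is a nonzero $G'$-map. So $W$ embeds in $U\otimes V$, and hence in $\CK$.
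\end{proof}

\begin{lemma}\label{lem:continuity}
The map $\colim_ih(\CK_i)\to h(\CK)$ is an isomorphism for each of the following functors $h$, where $L\leq G'$ is closed:
\[
\pi_*^H\bigl((R^{(-)}X')^N\bigr),\qquad\pi_*^H\bigl(E_N(-)_+\sma_NX'\bigr),\qquad\pi_*^L\bigl(E_N(-)_+\sma X'\bigr).
\]
\end{lemma}

\begin{proof}
For a $G'$-representation $V$ define $h_0(V)$ in the same way, with $Q^V$ in place of $R^{(-)}$ and $V^\circ$ in place of $E_N(-)$. For $V\subseteq\CK$ the operator $P_V$ gives a map $h_0(V)\to h(\CK)$. These maps are natural in $\CK$. They are compatible with inclusions $V\subseteq V'$, by the straight path from $P_V$ to $P_{V'}$. By Propositions \ref{prop:R-tel} and~\ref{prop:E}\ref{E:tel} they give $h(\CK)\cong\colim_kh_0(V_k)$ for every cofinal sequence, and likewise for $\CK_i$.

Choose cofinal sequences $V_{i,\bullet}$ in $\CK_i$ with $V_{i,k}\subseteq V_{i+1,k}$. Every finite dimensional subrepresentation of $\CK$ projects injectively to some $\CK_i$, so $(V_{k,k})$ is cofinal in $\CK$. Both sides are therefore $\colim_{i,k}h_0(V_{i,k})$.
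\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
A map of $J$-spectra is a $J$-global equivalence if it induces an isomorphism on $\pi_*^H\varphi^*$ for all $\varphi$ as above. By \eqref{eq:diag} and Lemma~\ref{lem:continuity} there are natural isomorphisms
\begin{align}
\pi_*^H\varphi^*\bigl((\bL X)/N\bigr)&\cong\pi_*^H\bigl(E_N(\CK)_+\sma_NX'\bigr),\label{eq:L}\\
\pi_*^H\varphi^*\bigl((\bR X)^N\bigr)&\cong\pi_*^H\bigl((R^\CK X')^N\bigr).\label{eq:R}
\end{align}
They identify $\pi_*^H\varphi^*(\mathbf A)$ with the effect of the Adams map for $(G',N,\CK,X')$.

Suppose that $\EF_+\sma X\to X$ is a $G$-global equivalence. Then $X'$ is $\underline\pi_*$-isomorphic to $Z_+\sma X'$, where $Z$ is the restriction of $\EF$ to $G'$. The space $Z$ has the homotopy type of a $G'$-CW-complex on which $N$ acts freely. So $Z_+\sma X'$ is $N$-free, and so is $X'$ by Fact~\ref{facts}\ref{f:exact}. Lemma~\ref{lem:K-complete} and Main Theorem~\ref{thm:main}\ref{i:iso} now show that $\mathbf A$ is a $J$-global equivalence.

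Next let $\psi\colon H\to G$ be a continuous homomorphism from a compact Lie group. Each map $\psi^*X\to R^{U_i\otimes\psi^*\CH}\psi^*X$ is a \piiso\ by Theorem~\ref{thm:R}\ref{i:R-repl}. So $X\to\bR X$ is a $G$-global equivalence by~\eqref{eq:diag}. Let $\varphi$ be the composite of $\psi$ with $G\to J$. The graph $L$ of $\psi$ is a subgroup of $G'$ with $L\cap N=1$, so $E_N(\CK)$ is $L$-contractible. By \eqref{eq:diag} and Lemma~\ref{lem:continuity},
\[
\pi_*^H\psi^*(\bL X)\cong\pi_*^L\bigl(E_N(\CK)_+\sma X'\bigr)\cong\pi_*^H\psi^*X.
\]
So $\bL X\to X$ is a $G$-global equivalence.

It remains to identify the derived functors. By the theory of deformations in~\cite{DHKS}, it suffices to show that $N$-fixed points preserve global equivalences between spectra of the form $\bR X$, and that $N$-orbits preserve those between spectra of the form $\bL X$.

Under \eqref{eq:R}, the maps $r_*^{-1}\circ\iota$ for $(\bR X)'$ and for $R^\CK X'$ agree, since both restrict to $r_*^{-1}\circ\iota$ for each $R^{\CK_i}X'$. So by Theorem~\ref{thm:R}\ref{i:R-fix}, the map
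\[
\iota\colon\pi_*^H\varphi^*\bigl((\bR X)^N\bigr)\longrightarrow\pi_*^{G'}\bigl((\bR X)'\bigr)
\]
is an isomorphism. As $\iota$ is natural for all maps of spectra, this proves the claim on fixed points.

For a closed subgroup $L\leq G'$ with $L\cap N=1$ we have $G'/L_+\sma_NX'\cong H_+\sma_LX'$. By Facts~\ref{facts}\ref{f:exact} and~\ref{f:Wirth}, the functor $\pi_*^H(G'/L_+\sma_N-)$ inverts \piiso s. By cellular induction and~\eqref{eq:L}, the functor $X\mapsto(\bL X)/N$ preserves all global equivalences. Moreover, the projection $(\bL\bL X)/N\to(\bL X)/N$ is a global equivalence, by \eqref{eq:diag} and Proposition~\ref{prop:E}\ref{E:unique}. Given a global equivalence $f\colon\bL X\to\bL Y$, comparing $f/N$ with $(\bL f)/N$ proves the claim on orbits.
\end{proof}

\section{Two counterexamples}\label{sec:sharp}

Let $N$ be a closed normal subgroup of a Lie group $G$, and let $\underline EN$ be the universal $N$-CW-complex for the family of compact subgroups. In the model structure of~\cite{DHLPS} the fibrant objects are the $\Omega$-spectra, and $\Sigma^\infty\underline EN_+$ is a cofibrant replacement of the sphere. So the underlying spectrum of the derived $N$-fixed points of $X$ is the $\Omega$-spectrum $\map(\underline EN_+,R^\CH X)^N$, where $\CH$ is complete.

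\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{i:noncompact}]
Say that an orthogonal $N$-spectrum $Y$ has property $(P_e)$ if:
\begin{itemize}
\item $\pi_i^K(Y)=0$ for all $i>e$ and all compact $K\leq N$;
\item $\pi_e^1(Y)$ has no nonzero $N$-invariant element;
\item every compact subgroup of $N$ lies in a compact subgroup $K$ for which the restriction $\pi_e^K(Y)\to\pi_e^1(Y)$ is injective.
\end{itemize}

Let $d=\dim N$. We claim that $Y=N_+\sma H\IF_2$ has $(P_d)$. By Main Theorem~\ref{thm:main} for the pair $(K,K)$ and the Thom isomorphism,
\[
\pi_i^K(Y)\cong H_{i-\dim K}(K\backslash N;\IF_2).
\]
This vanishes for $i>d$. If the identity component $N_0$ is noncompact, then $K\backslash N$ has no compact component, so it also vanishes for $i=d$, and $(P_d)$ follows. If $N_0$ is compact, then $\pi_0N$ is infinite, and $\pi_d^1(Y)=\IF_2[\pi_0N]$ has no nonzero invariants. In that case every compact subgroup lies in a compact open subgroup $K$, over which $Y$ is induced from the trivial group. The restriction map is then injective by Fact~\ref{facts}\ref{f:Wirth}. This proves the claim.

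Each component of $G/N$ is homotopy equivalent to a maximal compact subgroup of the identity component, of dimension $m$ say. So $H_m(G/N;\IF_2)\neq0$, and the principal $N$-bundle $G$ is $N$-homotopy equivalent to a free $N$-CW-complex of dimension $m$. Put $e=d+m$. The skeletal filtration shows that $\pi_i^K(X)=0$ for $i>e$. It also shows that collapsing the $(m-1)$-skeleton embeds $\pi_e^K(X)$ into a sum of copies of $\pi_d^K(Y)$. Since this collapse is an $N$-map, $X$ has $(P_e)$.

An element in degree $e$ of the homotopy of the derived fixed points is represented by an $N$-map $f\colon\underline EN\to Z=\Omega^e(R^\CH X)(0)$. For compact $K$ we have $\pi_i(Z^K)\cong\pi_{e+i}^K(X)$. Since $(\underline EN)^K$ is connected, $f$ determines elements $x_K\in\pi_e^K(X)$ compatible with restriction, and $x_1$ is $N$-invariant. By $(P_e)$ all $x_K$ vanish. So $f$ is null-homotopic on the $0$-skeleton. The obstructions to extending the null-homotopy lie in the groups $\pi_i(Z^K)$ with $i>0$, which vanish. Thus $\pi_e$ of the derived fixed points is zero.

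On the other hand, $N$ acts freely on $G$, and the Thom isomorphism gives
\[
\pi_e\bigl(\EF_+\sma_N(S^\fn\sma X)\bigr)\cong H_m(G/N;\IF_2)\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{i:notgood}]
Let $Y_m$ be the one-point compactification of the interval $(m,\infty)$. For $m\leq m'$ the collapse map $Y_m\to Y_{m'}$ is a homotopy equivalence of circles. Let
\[
X=\diag\bigl(U\mapsto\Sigma^\infty(G_+\sma Y_{\dim U})\bigr),\qquad\text{so that}\quad X(W)=S^W\sma G_+\sma Y_{\dim W}.
\]
The map $\Sigma^\infty(G_+\sma Y_0)\to X$ is a level equivalence. In particular, for every normal subgroup $N$ the spectrum $X$ is $N$-free and has nontrivial homotopy $N$-orbits.

Let $f\colon S^U\to X(U\oplus W)$ represent a point of $(Q^\CU X)(W)$, and put $m=\dim(U\oplus W)$. Non-equivariantly, $X(U\oplus W)$ is a finite wedge of copies of the $(m+1)$-sphere $\bigl(\IR^m\times(m,\infty)\bigr)\cup\{*\}$. For $\rho>m$, each copy contains the closed $(m+1)$-disk $D_\rho=\bigl(\IR^m\times[\rho,\infty)\bigr)\cup\{*\}$. These disks shrink to the base point as $\rho\to\infty$.

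Since $\dim U<m+1$, we can push $f$ off the interiors of these disks, moving points only within the disks. This gives pointed maps $f_\rho$ that converge uniformly to $f$. The image of $f_\rho$ in $\Omega^{U'}X(U'\oplus W)$ is constant once $\dim(U'\oplus W)\geq\rho$. So every $f_\rho$ represents the base point of the colimit. The colimit is formed in weak Hausdorff spaces, where points are closed. Hence $f$ also represents the base point.
\end{proof}

\end{document}
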